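\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand\fC{{\mathfrak C}}
\newcommand\BN{{\mathbb N}}
\newcommand\BR{{\mathbb R}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\inv{^{-1}}
\newcommand\dv{\preccurlyeq}
\newcommand\ba{{\bf a}}
\newcommand\bb{{\bf b}}
\newcommand\bc{{\bf c}}
\newcommand\bd{{\bf d}}
\newcommand\bw{{\bf w}}
\begin{document}
\title[Directed germs]{Directed germs and contractibility of decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A germ $P$ is a partially defined category; it generates a category $C(P)$.
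Digne and Michel \cite{DM} give four axioms on $P$ (Noetherianity, two axioms
on lcms, and cancellation) under which $C(P)$ is left locally Garside. They
show that the poset $E(g)$ of decompositions of a morphism $g$ into elements of
$P$ is then simply connected. Our purpose is to get a stronger conclusion from
fewer axioms.

We keep only cancellation inside $P$ and an interpolation property for pairs of
elements of $P$. These two axioms hold exactly when $C(P)$ is left cancellative
and the left factors in $P$ of each morphism form a directed set (theorem
\ref{local}). They imply that $P$ presents $C(P)$ as an $\infty$-category
(theorem \ref{main}) and, when there is no non-trivial invertible morphism,
that $E(g)$ is contractible (theorem \ref{contractible}). We assume neither
Noetherianity, nor lcms, nor the existence of normal forms, and theorem
\ref{main} is proved in a form which does not use cancellation either. It
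applies in particular to every Garside family, and it extends Garside's
presentation to a polygraphic resolution (corollary \ref{polygraph}).

The closest earlier results that we know are the following. Dehornoy, Digne and
Michel \cite{DDM}, see also \cite{F}, characterized the germs which give greedy
normal forms; these form a proper subclass of ours. Contractibility was proved
for spherical Artin monoids by Deligne \cite{De}, and the corresponding
presentation of an arbitrary Artin monoid as a topological monoid is due to
Dobrinskaya \cite{Do}, with another proof by Tao and Travkin \cite{TT}. For
Garside families, Curien, \DJ uri\'c and Guiraud \cite{CDG}, extending
\cite{GGM}, obtained the relations among relations, which is the level of simple
connectedness; they work in monoids without non-trivial invertible elements and
under a Noetherianity assumption. Henry \cite{He} studies presentations of
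quasi-categories by means of convergent rewriting systems; the presentation
given by a germ is in general not convergent.

Our hypothesis is sufficient for contractibility, but not necessary. In the
Noetherian case we give a necessary and sufficient condition, for each degree of
connectivity (theorem \ref{criterion}). In the last section we show that this
criterion fails without Noetherianity, that the hypothesis of theorem
\ref{main} stops being local when cancellation is dropped, and that no decidable
condition on finite germs is equivalent to contractibility.

\section{Germs and filtered families}
Categories are small, and as in \cite{DM} the product $xy$ means $x$ followed by
$y$. When $g=xy$ we call $x$ a left factor and $y$ a right factor of $g$, and we
write $x\dv g$.

\begin{definition}\label{germ}
A {\em germ} is a set $P$ of arrows between a set of objects, with a product
defined on some of the composable pairs (we write $ab\in P$ when it is defined),
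such that:
\begin{enumerate}
\item each object has an identity $1\in P$, and $1a=a=a1$ for all $a\in P$;
\item if $ab\in P$, then $(ab)c\in P$ if and only if $bc\in P$ and $a(bc)\in P$,
and then $(ab)c=a(bc)$.
\end{enumerate}
\end{definition}
These are the left-associative germs of \cite{DDM}. In \cite{DM} it is also
required that $bc,a(bc)\in P$ imply $ab\in P$; we then say that $P$ is
{\em two-sided}. The category $C(P)$ is the quotient of the category of paths in
$P$ by the elementary equivalences $(1)\sim()$ and $(a,b)\sim(ab)$ for
$ab\in P$. The next lemma is known from \cite{DM,DDM}.

\begin{lemma}\label{embeds}
The germ $P$ embeds in $C(P)$ as a subset stable by right factors. The product
of $a,b\in P$ is defined in $P$ if and only if their product in $C(P)$ lies in
$P$.
\end{lemma}
\begin{proof}
Define a partial map from paths to $P$ by $\Pi()=1$ and
$\Pi(p_1,\ldots,p_n)=p_1\Pi(p_2,\ldots,p_n)$. By \ref{germ}, an elementary
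equivalence changes neither the fact that $\Pi$ is defined nor its value. A path
on which $\Pi$ is defined is equivalent to its value, and $\Pi(p)=p$. So $P$
embeds, and a path represents an element of $P$ exactly when $\Pi$ is defined on
it. In that case $\Pi$ is defined on all its final segments.
\end{proof}

We say that a set $P$ of morphisms of a category $C$ is {\em admissible} if it
contains the identities, generates $C$, and is stable by right factors. Such a
set is a germ for the induced product. We write $P^n$ for the set of products of
$n$ elements of $P$.

\begin{definition}\label{filtered}
Let $P$ be admissible in $C$. For $g\in C$, let $D(g)$ be the category whose
objects are the pairs $(s,h)\in P\times C$ with $sh=g$, and whose morphisms
$(s,h)\to(s',h')$ are the $u\in C$ such that $su=s'$ and $h=uh'$. We call $P$ a
{\em filtered family} if every $D(g)$ is a filtered category, that is, if every
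finite diagram in $D(g)$ has a cocone.
\end{definition}
The morphisms $u$ lie in $P$, being right factors of $s'$. If $C$ is left
cancellative, $D(g)$ is the set of left factors of $g$ in $P$, preordered by
$\dv$, and the condition says that any two of them divide a third.

For the definition of a Garside family $S$ in a left cancellative category $C$
we refer to \cite{DDM,F}. Let $C^\times$ be the set of invertible morphisms and
put $S^\sharp=SC^\times\cup C^\times$. All we need is that $S^\sharp$ is
admissible and that every morphism has a greatest left factor in $S^\sharp$
\cite[IV.1.24]{F}. Thus $D(g)$ has a terminal object, which gives:
\begin{proposition}\label{garside}
For every Garside family $S$, the family $S^\sharp$ is filtered.
\end{proposition}

\subsection*{Other examples}
Let $C$ be the additive monoid $\{0\}\cup\BR_{>0}^2$ and let $P$ be the set of
divisors of $(1,1)$. The left factors in $P$ of an element outside $P$ are $0$
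and the points of an open rectangle, so $P$ is filtered. No element outside $P$
has a greatest left factor in $P$, so there is no normal form. The monoid is not
Noetherian, and two incomparable elements have no lcm.

For an example without cancellation, let $M_1$ and $M_2$ be any monoids in which
$ab=1$ implies $a=b=1$. Then $M_1\cup M_2$ is a filtered family in their free
product: cutting $g$ after its first syllable gives a terminal object of $D(g)$.

\section{Germs for filtered families}
\begin{definition}\label{directed}
A germ $P$ is {\em directed} if the following hold for all $x,y,u,v\in P$.
\begin{enumerate}
\item[(H1)] If $xu=xv\in P$ then $u=v$.
\item[(H2)] If $u,v\dv y$ and $xu,xv\in P$, there is $w\in P$ such that
$u,v\dv w\dv y$ and $xw\in P$.
\end{enumerate}
\end{definition}
For comparison, the axioms of \cite[\S3]{DM} on a two-sided germ are these:
(G1) $P$ is left Noetherian; (G2) two elements with a common right multiple in
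$P$ have a right lcm in $P$; (G3) if $w$ is the right lcm of $u,v$ and
$xu,xv\in P$ then $xw\in P$; (G4) $zu=zv$ implies $u=v$, for $z\in C(P)$ and
$u,v\in P$. Clearly (G4) implies (H1), and (G2) with (G3) implies (H2).

As normal forms are not available, we use a confluence argument, in the spirit of
Dehornoy's reversing method \cite[II.4]{F}. For two paths of the same length we
write $\ba\to_i\bb$, and speak of a {\em move} at $i$, if $\bb$ is obtained from
$\ba$ by a replacement
$$(x,zt)\longmapsto(xz,t)\qquad(x,z,t,zt,xz\in P)$$
in positions $i,i+1$. We allow $z=1$. Moves are special cases of the morphisms
between decompositions considered in \cite[\S8]{DM}. A path obtained from $\ba$
by a sequence of moves is a {\em descendant} of $\ba$.

\begin{lemma}\label{diamond}
Let $P$ be directed. If $\ba\to_i\bb$ and $\ba\to_j\bc$, there is $\bd$ such
that $\bb\to_j\bd$ and $\bc\to_i\bd$.
\end{lemma}
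\begin{proof}
If $|i-j|\ge2$ the two moves involve different terms.

If $j=i+1$, the relevant terms of $\ba$ are $(x,y,y')$ with $y=zt$ and
$y'=z't'$, and those of $\bb$ and $\bc$ are $(xz,t,y')$ and $(x,yz',t')$. Since
$(zt)z'\in P$, we have $tz'\in P$ and $yz'=z(tz')$. So both paths move to
$(xz,tz',t')$. The case $i=j+1$ is the same.

If $i=j$, the two moves send $(x,y)$ to $(xu,t)$ and $(xv,t')$, where
$y=ut=vt'$. Take $w$ as in (H2), and write $w=uu'$ and $y=wr$. Then
$ut=u(u'r)$, so $t=u'r$ by (H1). As $(xu)u'=xw\in P$, the pair $(xu,t)$ moves to
$(xw,r)$. For the same reason so does $(xv,t')$.
\end{proof}

\begin{lemma}\label{confluent}
Let $P$ be directed. Two paths with the same product in $C(P)$ have a common
descendant, once suitably many identities have been appended to each of them.
\end{lemma}
\begin{proof}
By repeated use of \ref{diamond}, two descendants of a path have a common
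descendant. Appending identities preserves moves. So the relation in the
statement is an equivalence relation on paths. It contains the elementary
equivalences, because $(a,b)\mapsto(ab,1)$ is a move when $ab\in P$, and the
moves $(1,p)\mapsto(p,1)$ carry an identity to the end of a path.
\end{proof}

\begin{theorem}\label{local}
A germ $P$ is directed if and only if $C(P)$ is left cancellative and $P$ is a
filtered family in $C(P)$.
\end{theorem}
\begin{proof}
By \ref{embeds}, $P$ is admissible in $C(P)$. Suppose that $P$ is directed. To a
non-empty path with product $g$ associate the object of $D(g)$ formed by its
first term and the product of the other terms. A move gives a morphism between
the associated objects. Hence, by \ref{confluent}, if $sh=s'h'$ with
$s,s'\in P$, there are $u,u'\in P$ and $k\in C(P)$ such that
$$su=s'u'\in P,\qquad h=uk,\qquad h'=u'k.$$
When $s=s'$ we get $u=u'$ by (H1), hence $h=h'$. Since $P$ generates $C(P)$,
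this proves left cancellation. For arbitrary $s,s'$ the same equalities show that
$D(g)$ is directed.

Conversely, left cancellation gives (H1). In the situation of (H2), both $xu$ and
$xv$ divide $xy$, so there is $r\in P$ with $xu,xv\dv r\dv xy$. We have $r=xw$
with $w\in P$, and cancelling $x$ gives $u,v\dv w\dv y$.
\end{proof}

We will see in \ref{presents} that every filtered family in a left cancellative
category arises in this way. We now check that the two remaining properties of a
left locally Garside category pass from $P$ to $C(P)$ independently of each
other.

Call a germ or a category {\em Noetherian} if it contains no infinite sequence
of equalities $y_k=z_ky_{k+1}$, $k\ge0$, with all $z_k\ne1$. For a left
cancellative category, or a two-sided germ satisfying (H1), this is the left
Noetherianity of \cite{DM}: consider the increasing sequence $z_0\cdots z_k$ of
left factors of $y_0$. In a Noetherian germ $zt=1$ implies $z=t=1$, since
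otherwise the equalities $1=zt$ and $t=t1$ could be repeated indefinitely.

\begin{proposition}\label{transfer}
Let $P$ be a directed germ.
\begin{enumerate}
\item $P$ satisfies (G2) if and only if any two morphisms of $C(P)$ with a
common right multiple have a right lcm.
\item $P$ is Noetherian if and only if $C(P)$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
By \ref{local}, a common multiple in $C(P)$ of $s,t\in P$ is a multiple of a
common multiple lying in $P$. So an lcm in $P$ is an lcm in $C(P)$, and if $s,t$
have an lcm in $C(P)$ they have one in $P$. Assume (G2). We show by induction on
$p+q$ that if $f\in P^p$ and $g\in P^q$ have a common multiple, they have an lcm
$fg'=gf'$ with $f'\in P^p$ and $g'\in P^q$. We have just seen the case $p=q=1$.
If, say, $p>1$, write $f=f_1f_2$ with $f_1\in P$ and $f_2\in P^{p-1}$. Let
$f_1g_1=gf'_1$ be an lcm of $f_1$ and $g$ of the required form. By cancellation
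$f_2$ and $g_1$ have a common multiple, hence such an lcm $f_2g'=g_1f'_2$. Then
$fg'=gf'_1f'_2$ is an lcm of $f$ and $g$. This proves the first assertion.

For the second, one direction is clear. Suppose that $P$ is Noetherian and that
$g_k=z_kg_{k+1}$ in $C(P)$ with $z_k\ne1$ for all $k\ge0$. After refining the
sequence we may assume $z_k\in P$. Let $\ba$ be a path of length $n\ge1$ with
product $g_0$. Apply \ref{confluent} to $\ba$ and to a path made of $z_0$
followed by a decomposition of $g_1$. The identities appended to $\ba$ take part
in no non-trivial move, as $1$ has no non-trivial factorization. So $\ba$ has a
descendant $(z_0u,b_2,\ldots,b_n)$ with $ub_2\cdots b_n=g_1$. Replace the first
term by $u$, call this an operation at $0$, and start again with $g_1$.

Discarding the moves with $z=1$, we get an infinite sequence of operations on
paths of length $n$. An operation at $i$ removes a left factor $z\neq1$ from the
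term $i+1$, and changes no other term except the term $i$. Let $i$ be the largest
index which occurs infinitely often. From some point on the term $i+1$ is changed
only by operations at $i$. This contradicts the Noetherianity of $P$.
\end{proof}
Together, \ref{local} and \ref{transfer} contain the theorem of \cite[\S3]{DM}
that (G1)--(G4) make $C(P)$ left locally Garside.

\section{The nerve of a filtered family}
Let $P$ be admissible in $C$. The {\em nerve} $NP$ is the simplicial subset of
the nerve $NC$ formed by the simplices $(s_1,\ldots,s_n)$ all of whose edges
$s_i\cdots s_j$ lie in $P$.

We recall what we need on quasi-categories. A simplicial set $K$ generates a
simplicial category $\fC K$. Its category of components $hK$ is generated by the
edges of $K$, with relations given by the $2$-simplices and with the degenerate
edges as identities; thus $h(NP)=C(P)$. A map which is bijective on vertices is a
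{\em categorical equivalence} if it induces weak homotopy equivalences on all the
spaces $\fC K(a,b)$. Every $K$ embeds in a quasi-category obtained by
successively attaching simplices along inner horns, and this embedding is a
categorical equivalence. We write $\star$ for the join, and we use the following
facts, in which $Q$ is a quasi-category and $e$ is a vertex of $Q$.
\begin{enumerate}
\item[(Q1)] The projection $Q_{/e}\to Q$ is a right fibration: it has the lifting
property for the horns $\Lambda^n_i\subset\Delta^n$, $0<i\le n$
\cite[2.1.2.2]{HTT}. A lift of $K\to Q$ to $Q_{/e}$ is the same as an extension
to $K\star\Delta^0$ sending the cone point to $e$.
\item[(Q2)] (Joyal) For $n\ge2$, a map $\Lambda^n_n\to Q$ whose last edge is
invertible in $hQ$ extends to $\Delta^n$ \cite[1.2.4.3]{HTT}.
\item[(Q3)] If every map $\partial\Delta^n\to Q$, $n\ge1$, with last vertex $e$
extends to $\Delta^n$, then all the spaces $\fC Q(a,e)$ are contractible
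\cite[1.2.12.5]{HTT}.
\item[(Q4)] Every finite simplicial set $K$ receives a cofinal map from the nerve
$K'$ of a finite poset \cite[4.2.3.16]{HTT}. By the definition of cofinal maps
\cite[4.1.1.1]{HTT}, a right fibration over $K$ has a section as soon as its
pullback to $K'$ has one.
\item[(Q5)] (Dugger and Spivak \cite[\S4]{DS}) A {\em necklace} is a string $T$ of
simplices, the last vertex of each being glued to the first vertex of the next;
these vertices and the two ends $\alpha,\omega$ are its {\em joints}. The space
$\fC K(a,b)$ is the colimit of the $\fC T(\alpha,\omega)$ over all necklaces
$T\to K$ leading from $a$ to $b$. Its $n$-simplices correspond bijectively to
such necklaces, made of non-degenerate simplices of $K$, equipped with a flag
$V_0\subseteq\cdots\subseteq V_n$ going from the set of joints to the set of all
vertices of $T$.
\end{enumerate}

\begin{theorem}\label{main}
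Let $P$ be a filtered family in an arbitrary category $C$. Then the inclusion
$NP\to NC$ is a categorical equivalence. More precisely, $\fC(NP)(A,B)$ is the
disjoint union of contractible spaces $M(g)$, one above each morphism
$g\colon A\to B$ of $C$.
\end{theorem}

The proof takes three lemmas. For $g\in C$ let $\nu(g)$ be the least $n\ge1$ such
that $g\in P^n$.
\begin{lemma}\label{nu}
If $g=sh$ with $s\in P$, then $\nu(h)\le\nu(g)$.
\end{lemma}
\begin{proof}
We use induction on $\nu(g)$. If $\nu(g)=1$ then $h\in P$. Otherwise $g=s'h'$
with $s'\in P$ and $\nu(h')<\nu(g)$. A cocone on $(s,h)$ and $(s',h')$ gives
$h=uk$ and $h'=u'k$ with $u,u'\in P$. By induction $\nu(k)\le\nu(h')$, so
$\nu(h)\le1+\nu(h')\le\nu(g)$.
\end{proof}

Fix an object $B$, and let $Y$ be the inverse image of $NP$ in the nerve of the
category $C_{/B}$. The vertices of $Y$ are the morphisms with target $B$. An edge
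$g\to h$ is labelled by an $s\in P$ such that $g=sh$, and a simplex of
$N(C_{/B})$ is in $Y$ when all its edges have their labels in $P$. Let $e$ be the
vertex $1_B$. Choose a quasi-category $Q\supset Y$ obtained by attaching simplices
along inner horns.

\begin{lemma}\label{cone}
If $K$ is a finite simplicial set, every map $f\colon K\to Y\subset Q$ lifts to
$Q_{/e}$.
\end{lemma}
\begin{proof}
By (Q1) and (Q4) we may assume that $K$ is a simplicial subset of some
$\Delta^m$. We argue by induction on the sum of the $\nu(f(x))$ over the vertices
$x$ of $K$.

Suppose first that all the $f(x)$ are in $P$. As $e$ is terminal in $C_{/B}$, the
map $f$ extends to $K\star\Delta^0\to N(C_{/B})$ with cone point $e$. The new
edges are labelled by the $f(x)$, so this extension lands in $Y$ and we are done.

Otherwise let $x$ be the first vertex of $K$ such that $g=f(x)$ is not in $P$.
Since $P$ is stable by right factors, no non-degenerate edge of $K$ ends at $x$.
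Hence $K=K_0\cup(x\star L)$, where $K_0$ consists of the simplices not containing
$x$ and $L\subset K_0$ is the link of $x$. The restriction of $f$ to $x\star L$
is a finite diagram of shape $L$ in $D(g)$: a vertex $y$ goes to the pair formed
by the label of the edge $xy$ and by $f(y)$. Add to this diagram an object
$(s,h)$ with $\nu(h)<\nu(g)$, and take a cocone, with apex $(r,k)$. By \ref{nu}
we have $\nu(k)\le\nu(h)<\nu(g)$.

Let $x'$ be a new vertex, placed after all the others, and put
$$K^+=K_0\cup(x\star L\star x'),\qquad K'=K_0\cup(L\star x').$$
The cocone extends $f$ to a map $K^+\to N(C_{/B})$ with $f(x')=k$. The new edges
are labelled by $r$ and by morphisms of $D(g)$. All these labels are in $P$, so
the extension lands in $Y$. By induction its restriction to $K'$ lifts to
$Q_{/e}$.

Now $K^+$ is obtained from $K'$ by adding the simplices $x\star\sigma\star x'$ in
order of increasing dimension, where $\sigma$ is empty or a non-degenerate simplex
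of $L$. At the time such a simplex is added, all its proper faces are present
except $x\star\sigma$, the face opposite to its last vertex. So it is attached
along a horn $\Lambda^n_n$ with $n\ge1$. By (Q1) the lift extends to $K^+$, which
contains $K$.
\end{proof}

\begin{lemma}\label{final}
For every vertex $g$ of $Y$, the space $\fC Y(g,e)$ is contractible.
\end{lemma}
\begin{proof}
We first show that $e$ has only one endomorphism in $hQ=hY$. For a vertex $p$
which lies in $P$, let $t_p\colon p\to e$ be the edge labelled $p$. If
$u\colon p\to p'$ is an edge of $Y$, then $p'\in P$, and a $2$-simplex of $Y$
gives $ut_{p'}=t_p$ in $hY$. So any loop of edges $\gamma$ at $e$ satisfies
$\gamma t_e=t_e$. Since $t_e$ is the identity, so is $\gamma$.

Let $\varphi\colon\partial\Delta^n\to Q$, $n\ge1$, have last vertex $e$. Its
image is contained in a simplicial subset of $Q$ obtained from a finite
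$K\subset Y$ by finitely many attachments along inner horns. By \ref{cone} and
(Q1) this subset lifts to $Q_{/e}$. Thus $\varphi$ extends to
$\partial\Delta^n\star\Delta^0=\Lambda^{n+1}_{n+1}$ with cone point $e$. The last
edge of this horn goes from $e$ to $e$, so it is invertible in $hQ$. By (Q2) the
horn can be filled, and the last face of the filler extends $\varphi$. We
conclude by (Q3), since $Y\to Q$ is a categorical equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
A necklace in $NP$ from $A$ to $B$ has a unique lift to a necklace in $Y$ ending
at $e$. The lift starts at the product $g$ of the necklace, and by uniqueness the
lifts are compatible with maps of necklaces. So by (Q5) the space $\fC(NP)(A,B)$
is the disjoint union of the spaces $M(g)=\fC Y(g,e)$ for $g\colon A\to B$. These
are contractible by \ref{final}. The same holds for $NC$, since $C$ is a filtered
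family in itself, and the inclusion respects the two decompositions.
\end{proof}

Taking components in \ref{main}, and then using \ref{local}, we get a converse to
the construction of the previous section.
\begin{corollary}\label{presents}
If $P$ is a filtered family in $C$, then $C=C(P)$. If moreover $C$ is left
cancellative, $P$ is a directed germ.
\end{corollary}

\section{Deligne's theorem for directed germs}
In this section $C$ is a left cancellative category whose only invertible
morphisms are the identities, and $P$ is admissible in $C$. Then $\dv$ is an
order, and for $x\dv y$ we write $x\inv y$ for the morphism such that
$y=x(x\inv y)$.

For $g\ne1$, let $E(g)$ be the set of paths with product $g$ whose terms are in
$P$ and are not identities. It is ordered as in \cite[\S7]{DM}: a path increases
when two consecutive terms are replaced by their product, if this product is in
$P$. A path is determined by the chain of its initial products. We have
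$\ba\le\bb$ if and only if the chain of $\ba$ contains that of $\bb$, because a
block of terms whose product is in $P$ can be merged from right to left.

The assumption on invertible morphisms is needed for this poset to be of use: if
$P=C=\{1,a\}$ is a group, then $E(a)$ is an infinite antichain. In general it is
$M(g)$ which plays the role of $E(g)$.

\begin{theorem}\label{contractible}
If $P$ is filtered, then $E(g)$ is contractible for every $g\ne1$.
\end{theorem}
By \ref{garside} and \ref{local} this covers all Garside families containing the
identities in such a category, and all left locally Garside germs.
\begin{proof}
By (Q5), $M(g)$ is the subcomplex of the order complex of $E(g)$ formed by the
chains $\ba_0>\cdots>\ba_n$ with the following property: each block of terms of
$\ba_n$ which makes up one term of $\ba_0$ is a simplex of $NP$. If $P$ is
two-sided this is the whole order complex, and \ref{main} concludes.

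In general, map the poset of simplices of $M(g)$ to $E(g)$ by sending a chain to
its largest element. This map preserves the order. For $\bb=(b_1,\ldots,b_m)$,
the inverse image of $E(g)_{\le\bb}$ is the poset of simplices of the subcomplex
of $M(g)$ formed by the chains of refinements of $\bb$. As a simplicial set this
subcomplex is $M(b_1)\times\cdots\times M(b_m)$, which is contractible by
\ref{main}. By Quillen's fibre lemma \cite[10.5]{Bj}, an order preserving map for
which all these inverse images are contractible is a homotopy equivalence. So
$E(g)$ has the homotopy type of $M(g)$, which is contractible.
\end{proof}

\subsection*{The Noetherian case}
When one can use induction on right factors, the method of \cite{De} and
\cite[\S7]{DM} yields an exact criterion. Let $T(g)$ be the poset of left factors
of $g$ which are in $P$ and are not identities. By $\infty$-connected we mean
contractible.

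\begin{theorem}\label{criterion}
Assume that $C$ is Noetherian, and let $0\le k\le\infty$. Then $E(g)$ is
$k$-connected for all $g\ne1$ if and only if $T(g)$ is $k$-connected for all
$g\ne1$.
\end{theorem}
\begin{proof}
Taking the first term is an order preserving map $E(g)\to T(g)$. The inverse
image $E_s$ of $T(g)_{\succcurlyeq s}$ consists of the paths whose first term is a
multiple of $s$. Adding $s$ to the chain of initial products is an order
preserving map from $E_s$ to itself which lies below the identity. It is thus a
deformation retraction onto the set of paths with first term $s$. This set is a
point if $s=g$, and is isomorphic to $E(s\inv g)$ otherwise.

Suppose that all these $E(s\inv g)$ are $k$-connected. Then so are the $E_s$, and
by the $k$-connected form of the fibre lemma \cite[10.5]{Bj}, $E(g)$ is
$k$-connected if and only if $T(g)$ is. This gives one implication at once, and
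the other by Noetherian induction.
\end{proof}

The next corollary shows that every degree of connectivity occurs. In particular
contractibility does not follow from simple connectedness. In an Artin monoid, a
set $I$ of standard generators has a common right multiple exactly when it is
spherical, that is, generates a finite Coxeter group. We write $\bw_I$ for its
lcm; the generators dividing $\bw_I$ are those in $I$.
\begin{corollary}\label{artin}
Let $P$ be a subset of an Artin monoid which contains the standard generators and
is stable by left and right factors. Then all the $E(g)$ are $k$-connected if and
only if $\bw_I\in P$ for every spherical $I$ with $|I|\le k+2$.
\end{corollary}
\begin{proof}
Let $J$ be the set of generators which left divide $g$. The posets
$T(g)_{\succcurlyeq s}$, $s\in J$, cover the order complex of $T(g)$. For
$I\subset J$, the intersection of those indexed by $I$ has least element $\bw_I$
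if $\bw_I\in P$, and is empty otherwise. By the nerve theorem \cite[10.6]{Bj},
$T(g)$ is homotopy equivalent to the complex of the $I\subset J$ with
$\bw_I\in P$. Under the stated condition this complex contains the
$(k+1)$-skeleton of the simplex on $J$, so it is $k$-connected. If the condition
fails, a minimal $I$ for which it fails makes $T(\bw_I)$ homotopy equivalent to a
sphere of dimension $|I|-2\le k$. Now apply \ref{criterion}.
\end{proof}

\section{Two applications}
\subsection*{Classifying spaces}
The following is known for Garside monoids and Garside categories
\cite{CMW,Be}.
\begin{corollary}
For a filtered family $P$ in $C$, the inclusion $NP\to NC$ is a weak homotopy
equivalence. If $P$ is a directed germ in which any two elements with the same
source have a common right multiple, then every component of $NP$ is a
$K(\pi,1)$.
\end{corollary}
\begin{proof}
A categorical equivalence is a weak homotopy equivalence. Under the second
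hypothesis, any $s,t\in P$ with the same source satisfy $st'=ts'$ for some
$s',t'\in P$. Filling a grid with such squares shows that any two morphisms of
$C(P)$ with the same source have a common right multiple. As $C(P)$ is left
cancellative by \ref{local}, it has a calculus of fractions. Its nerve is
therefore weakly equivalent to that of its groupoid of fractions \cite[\S7]{DK}.
\end{proof}

\subsection*{Polygraphic resolutions}
An $(\omega,1)$-category is a strict $\omega$-category whose cells of dimension
at least $2$ are invertible. On these, Street's nerve $N_\omega$ has a left
adjoint $F$. The $(\omega,1)$-category $F(K)$ is freely generated by one $n$-cell
for each non-degenerate $n$-simplex of $K$, attached as in the $n$-th oriental. A
free $(\omega,1)$-category is a {\em polygraphic resolution} of $C$ \cite{GM} if
its cells of dimension at most $2$ present $C$ and if any two parallel $n$-cells,
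$n\ge2$, are joined by an $(n+1)$-cell.

\begin{corollary}\label{polygraph}
If $P$ is a filtered family in $C$, then $F(NP)$ is a polygraphic resolution of
$C$. Its generating $n$-cells are the paths $(s_1,\ldots,s_n)$ with all
$s_i\ne1$ and all $s_i\cdots s_j\in P$.
\end{corollary}
In dimensions at most $3$ this is, up to the orientation of the cells, Garside's
coherent presentation of \cite{GGM,CDG}. That presentation is thus coherent
without any Noetherianity assumption.
\begin{proof}
By \ref{presents}, $F(NP)$ presents $C$. The simplicial set $N_\omega F(NP)$ is a
quasi-category \cite{Lo}. Since $NP\to NC$ is an injective categorical
equivalence, the unit $NP\to N_\omega F(NP)$ extends to $NC$. By adjunction
$F(NP)$ is a retract of $F(NC)$. The condition on parallel cells passes to
retracts, so it remains to check it for $R=F(NC)$. This is the standard
resolution, compare \cite{GM,Gu}; we recall the argument by contraction.

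Let $y,y'$ be parallel $n$-cells of $R$, $n\ge2$, with $0$-source $A$. A simplex
of $NC$ with first vertex $B$ has one lift to the nerve of $A\backslash C$ for
each $h\colon A\to B$. By freeness of $R$ this extends to cells: a cell with
$0$-source $B$ gets a family of lifts to $F(N(A\backslash C))$, indexed by the
morphisms $h$, compatibly with sources, targets and compositions. Lifting $y$ and
$y'$ at $h=1_A$, we are reduced to the case where $A$ is initial in $C$.

We use the slice $A\backslash R$, whose nerve is the simplicial slice of
$N_\omega R$ under $A$ \cite{AM}. We follow the notation of \cite{ALM}, where
composition is written from right to left, $*_i$ takes priority over $*_j$ for
$i<j$, and $y_i^-,y_i^+$ are the $i$-source and $i$-target of $y$. An $m$-cell of
$A\backslash R$ above an $m$-cell $z$ consists of cells $\alpha_i^\pm$ for $i<m$,
which describe its boundary, and of a principal $(m+1)$-cell
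$$\alpha_m\colon\alpha^+_{m-1}\to w(z)*_{m-1}\alpha^-_{m-1},\qquad
w(z)=z*_0\alpha_0^-*_1\cdots*_{m-2}\alpha^-_{m-2}.$$
For $m\ge2$ it has a left inverse, namely the cell above $z\inv$ with principal
cell $(w(z\inv)*_{m-1}\alpha_m)\inv$. So $A\backslash R$ is an
$(\omega,1)$-category.

As $A$ is initial, the identity of $NC$ extends to $\Delta^0\star NC\to NC$ with
cone point $A$. By adjunction we get a section $R\to A\backslash R$ of the
projection. Write $\xi(z)$ for the principal cell of the image of $z$. We have
$\xi(A)=1_A$, so
$$\xi(y)\colon\xi(y^+_{n-1})\to y*_1\xi(y_1^-)*_2\cdots*_{n-1}\xi(y^-_{n-1}),$$
and likewise for $y'$. The cells $\xi(y)$ and $\xi(y')$ have the same source, so
their targets are joined by an $(n+1)$-cell. Composing it successively with the
inverses of $\xi(y^-_{n-1}),\ldots,\xi(y^-_1)$ gives an $(n+1)$-cell from $y$ to
$y'$.
\end{proof}

\section{Counterexamples}
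\subsection*{Cancellation}
Under (H1), theorem \ref{local} recognizes a filtered family from products of two
elements. Since \ref{main} needs no cancellation, one may hope to remove (H1) by
looking at somewhat longer products. No bound on the length suffices.

\begin{proposition}
For every $m\ge1$ there is a finite two-sided germ $P$ satisfying (H2), such that
$D(g)$ has a terminal object for all $g\in P^m$, and such that $NP\to NC(P)$ is
not a weak homotopy equivalence.
\end{proposition}
\begin{proof}
Let $G=\BZ/2\BZ$, seen as a category with one object. Form the product of $G$
with the ordered set $\{1<\cdots<m\}$, and let $C$ be obtained from it by
adjoining an initial object $0$ and a terminal object $m+1$. Let $P$ consist of
the morphisms $i\to j$ with $j\le i+1$. It is admissible and stable by left
factors. The relations of $P$ allow an element of $G$ to be transferred between
consecutive terms of a path, and to be absorbed by the morphisms $0\to1$ and
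$m\to m+1$; hence $C=C(P)$. Any two morphisms with the same source are comparable
for $\dv$, which gives (H2).

Let $g\colon i\to j$ be in $P^m$, so that $(i,j)\ne(0,m+1)$. If $g\in P$ then
$(g,1)$ is terminal in $D(g)$. Otherwise an object of $D(g)$ is a factorization
through $i$ or through $i+1$. Those of the first kind are isomorphic to the initial
object $(1,g)$. On those of the second kind $G$ acts simply transitively, so each
of them is terminal.

The nerve $NC$ is contractible, since $C$ has an initial object. But $NP$ is a
cylinder on the classifying space $BG$ with a cone attached at each end. So it is
a suspension of $BG$, and $H_2(NP,\BZ)=\BZ/2\BZ$.
\end{proof}

\subsection*{Arbitrary homotopy types}
Let $\Sigma$ be a finite connected simplicial complex and let $\Phi$ be the poset
of its non-empty faces. Let $Z$ be either $\{0\}$ or $\BN$. Take for $C$ the poset
$Z\sqcup\Phi\sqcup\{\infty\}$, with $Z$ below $\Phi$ and $\infty$ on top. Take for
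$P$ all the morphisms except the $g_z\colon z\to\infty$, $z\in Z$. This is an
admissible set, stable by left factors, in a cancellative category.

For $g\in P$, $g\neq1$, both $E(g)$ and $T(g)$ have a greatest element. The poset
$E(g_z)$ consists of the finite chains of $Z_{>z}\sqcup\Phi$ which meet $\Phi$.
Intersection with $\Phi$ is a deformation retraction onto the poset of non-empty
chains of $\Phi$. So $E(g_z)$ has the homotopy type of $\Sigma$. In particular all
the $E(g)$ are connected, and $C=C(P)$.

\begin{proposition}
Theorem \ref{criterion} is false without Noetherianity. Moreover, no algorithm
decides whether all the $E(g)$ are contractible for a given finite two-sided germ,
even when $C(P)$ is known to be a finite poset.
\end{proposition}
\begin{proof}
Take $Z=\BN$. Then $T(g_z)$ has the least element $z\to z+1$, so all the $T(g)$
are contractible. Yet if $\Sigma$ is a circle, $E(g_z)$ is not simply connected.

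Take $Z=\{0\}$. Then $P$ is finite and can be computed from $\Sigma$, and all the
$E(g)$ are contractible if and only if $\Sigma$ is. Contractibility of finite
simplicial complexes is undecidable, as a consequence of a theorem of Novikov; see
the appendix of \cite{Ta}.
\end{proof}

\end{document}
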